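# Liu–Xu vanishing identities: a complete classification, and extensions to paths, cycles and determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vanishing identities for Gromov–Witten invariants conjectured by K. Liu and H. Xu were proved in part by X. Liu and in full by X. Liu and Pandharipande. We determine all linear relations among the tautological classes that occur in them. We then extend the identities from one node to paths and cycles of any length, with polynomial weights. As a consequence, the first Liu–Xu identity is the linear term of a nonlinear identity for the determinant of the all-genus two-point matrix. In rank one, this extends the Eynard–Mitsios vanishing theorem to all Hodge and kappa integrals.

## 1. Introduction

Let $V$ be a smooth projective variety. We use only standard formal properties of Gromov–Witten invariants, so the results also apply in the symplectic setting of [L], whose notation we follow.

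Thus $\gamma_\alpha,\gamma^\alpha$ are dual bases of $H^*(V)$, and $\langle\!\langle W_1\cdots W_k\rangle\!\rangle_g$ is the covariant derivative of the genus $g$ descendant potential along vector fields $W_i$. The operator $\tau_k$ raises descendant levels by $k$. The string and dilaton fields are
$$\mathcal S=-\sum\tilde t^\alpha_n\tau_{n-1}(\gamma_\alpha),\qquad \mathcal D=-\sum\tilde t^\alpha_n\tau_n(\gamma_\alpha),\qquad \tilde t^\alpha_n=t^\alpha_n-\delta_{\alpha,1}\delta_{n,1}.$$
If $V$ has odd cohomology, Koszul signs are understood and traces are supertraces.

Fix $g,m\ge0$ and lists of vector fields $W=(W_1,\dots,W_a)$ and $W'=(W'_1,\dots,W'_b)$. For $0\le h\le g$ put
$$\Psi_h(W|W')=\sum_{j=0}^m(-1)^j\langle\!\langle\tau_j(\gamma_\alpha)W\rangle\!\rangle_h\langle\!\langle\tau_{m-j}(\gamma^\alpha)W'\rangle\!\rangle_{g-h}+\delta_{h,0}\,\rho(W|W')+(-1)^m\delta_{h,g}\,\rho(W'|W),$$
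where
$$\rho(W|W')=\delta_{a,0}\langle\!\langle\tau_{m+1}(\mathcal D)W'\rangle\!\rangle_g-\delta_{a,1}\langle\!\langle\tau_{m+1}(W_1)W'\rangle\!\rangle_g .$$

### 1.1. Previous results

Liu and Xu [LX] conjectured that
$$\sum_{j=0}^m(-1)^j\langle\!\langle\tau_j(\gamma_\alpha)\tau_{m-j}(\gamma^\alpha)\rangle\!\rangle_g=0\quad\text{for }m>2g,\tag{A}$$
$$\sum_{h=0}^g\Psi_h(W|W')=0\quad\text{for }m\ge2g-3+a+b.\tag{C}$$
Conjecture B of [L] is the case $a=b=0$ of (C).

X. Liu [L] proved (A) for $m\ge3g+\delta_{g,0}$, and Conjecture B in a similar range and for $g\le3$. He also proved that each $\Psi_h$ vanishes separately for $m\ge3g-3+a+b$, leaving aside some unstable cases. Liu and Pandharipande [LP, Theorems 3 and 4] then proved (A) and (C) in full. To my knowledge, theirs is the best previous result on these identities.

Two later results are relevant.

- Buryak and Shadrin [BS] conjectured related relations on rooted trees. These are equivalent to the "master relation" of [BLS], which Blot, Sauvaget and Shadrin proved [BSS].
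- Eynard and Lewański [EL] conjectured, and Eynard and Mitsios [EM] proved, that $\int_{\overline M_{g,n}}\prod_i(1-x_i\psi_i)^{-1}$ has degree at most $g$ in the elementary symmetric polynomials $e_2,\dots,e_n$. Similar behaviour for other classes was observed in examples in [EL].

### 1.2. All relations of Liu–Xu type

We work in rational cohomology. Write $[n]=\{1,\dots,n\}$ and
$$\Delta_m(\psi,\psi')=\sum_{j=0}^m(-1)^j\psi^j\psi'^{\,m-j}.$$

Let $2g-2+n>0$ and $d\ge1$. For $0\le h\le g$ and $S\subset[n]$, define $\delta^d_{h,S}\in H^{2d}(\overline M_{g,n})$ as follows. If both factors of $\overline M_{h,S\cup\bullet}\times\overline M_{g-h,S^c\cup\bullet'}$ are stable, it is the push-forward of $\Delta_{d-1}(\psi_\bullet,\psi_{\bullet'})$ under the gluing map. The remaining cases are fixed by
$$\delta^d_{0,\emptyset}=\kappa_d,\qquad\delta^d_{0,\{i\}}=-\psi_i^d,\qquad\delta^d_{g-h,S^c}=(-1)^{d-1}\delta^d_{h,S}.$$
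The last rule also holds in the stable cases. Let $\delta^d_{\rm irr}$ be the push-forward of $\Delta_{d-1}$ from $\overline M_{g-1,n+2}$. These are the classes behind $\Psi_h$ and (A), with $d=m+1$.

For a rational-valued function $c(h,S)$, put
$$\delta^d(c)=\sum_{h,S}c(h,S)\,\delta^d_{h,S}.$$
Call $c$ *symmetric* if $c(g-h,S^c)=(-1)^{d-1}c(h,S)$. Every combination of the $\delta^d_{h,S}$ equals $\delta^d(c)$ for a symmetric $c$.

Let $s_i\in\{0,1\}$ indicate whether $i\in S$, and put $s_I=\prod_{i\in I}s_i$. Each $c$ is uniquely a combination of monomials $h^ps_I$ with $0\le p\le g$. Its *degree* is the largest $p+|I|$ that occurs, with $\deg0=-\infty$.

**Theorem 1.**

**(a)** If $\deg c\le d+2-2g$, then $\delta^d(c)=0$.

**(b)** Conversely, if $d\ge2$, $c$ is symmetric and $\delta^d(c)=0$, then $\deg c\le d+2-2g$.

**(c)** Let $d$ be odd with $3\le d\le2g-1$. Then $\delta^d_{\rm irr}$ is not in the span of the $\delta^d_{h,S}$, except for $(g,d)=(2,3)$, where $\delta^3_{\rm irr}=24\,\delta^3((h-1)^2)$.

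The class $\delta^d_{\rm irr}$ vanishes for even $d$ by symmetry, and for $d>2g-1$ by (a) and (R4) below, as in [LP]. So Theorem 1 lists all relations among these classes for $d\ge2$. The case $d=1$ is classical [AC2].

Part (a) is a short deduction from [LP], whose Theorem 1 already has a weight linear in $h$. The main content is in (b) and (c). For Gromov–Witten invariants we obtain a sharp interpolation between [LP] and [L].

**Corollary 2.** Let $P$ be a polynomial of degree $p\le g$. Then
$$\sum_{h=0}^gP(h)\,\Psi_h(W|W')=0\quad\text{for }m\ge2g-3+a+b+p.$$
If $a+b\ge1$ and $m=2g-4+a+b+p\ge0$, the identity fails for $V$ a point, for every such $P$.

The case $p=0$ is (C). The case $p=g$ recovers Liu's theorem on the individual $\Psi_h$ and shows that his bound is optimal.

### 1.3. Paths and cycles

Let $\Gamma$ be an oriented path with at least one edge, or an oriented cycle (possibly a single loop). Attach $n_v$ labelled legs to each vertex $v$, with $n_v\ge2$ at the ends of a path and $n_v\ge1$ elsewhere. Put
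$$w(\Gamma)=\sum_v\max(0,n_v-2).$$
Given genera $\mathbf g=(g_v)$ and nonnegative integers $\mathbf m=(m_e)$, let $[\Gamma,\mathbf g,\mathbf m]$ be the push-forward of $\prod_e\Delta_{m_e}(\psi_e,\psi'_e)$ under the gluing map. Here $\psi_e$ sits at the head of $e$ and $\psi'_e$ at its tail.

**Theorem 3.** For every polynomial $Q$ in the $g_v$ and $m_e$,
$$\sum_{\sum g_v=g}\ \sum_{\sum m_e=m}Q(\mathbf g,\mathbf m)\,[\Gamma,\mathbf g,\mathbf m]=0\qquad\text{if }m>2g+w(\Gamma)+\deg Q.$$
The same identity holds for the Gromov–Witten invariants of every $V$. In that form, a vertex is read as $\langle\!\langle\cdots\rangle\!\rangle_{g_v}$, the legs as arbitrary vector fields, and an edge as $\sum_j(-1)^j\tau_j(\gamma^\alpha)\otimes\tau_{m_e-j}(\gamma_\alpha)$.

If $Q=1$ and $n_v\le2$ at every vertex other than the ends of a path, the bound is sharp, already for $V$ a point.

A single edge with $Q=1$ is the Liu–Pandharipande relation. For a cycle with one leg at each vertex, the bound is $m>2g$ whatever the length, while a dimension count gives only $m>3g$.

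### 1.4. A determinantal form of (A)

Define matrices
$$\Omega(x,y)^\alpha{}_\beta=\sum_{g,i,j\ge0}\hbar^g(-x)^iy^j\langle\!\langle\tau_i(\gamma^\alpha)\tau_j(\gamma_\beta)\rangle\!\rangle_g,\qquad K(x,y)=1+(y-x)\,\Omega(x,y).$$

**Theorem 4.** For every $V$ and all $g,k$, the coefficient of $\hbar^gu^k$ in
$$\log\det K(x,x+u):=\operatorname{tr}\log K(x,x+u)$$
is a polynomial in $x$ of degree at most $2g$.

The case $k=1$ is exactly (A). Each $k$ gives an identity of degree $k$ in the two-point functions. For example, $k=2$ says that for $m>2g$,
$$\sum_{i+j=m+1}(-1)^ij\,\langle\!\langle\tau_i(\gamma^\alpha)\tau_j(\gamma_\alpha)\rangle\!\rangle_g=\frac12\sum_{\substack{g_1+g_2=g\\ i+j+p+q=m}}(-1)^{i+p}\langle\!\langle\tau_i(\gamma^\alpha)\tau_j(\gamma_\beta)\rangle\!\rangle_{g_1}\langle\!\langle\tau_p(\gamma^\beta)\tau_q(\gamma_\alpha)\rangle\!\rangle_{g_2}.$$

**Corollary 5.** Let $\theta$ be any polynomial in the $\lambda$ and $\kappa$ classes. Then
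$$\int_{\overline M_{g,n}}\frac{\theta}{\prod_{i=1}^n(1-x_i\psi_i)}\in\mathbb Q[e_1,\dots,e_n]$$
has total degree at most $g$ in $e_2,\dots,e_n$.

The case $\theta=1$ is the theorem of [EM], which our proof does not use.

## 2. Results used

Besides (C) and the genus zero case of (A), we use the following.

**(R1)** [LP, Proposition 1]. If $|S|,|S^c|\ge2$ and $d\ge2g-2+n$, then $\sum_h\delta^d_{h,S}=0$.

**(R2) The master relation** [BSS]. Take a nonempty set $N$ of markings, and $n\ge1$ further markings carrying variables $a_1,\dots,a_n$, with $2g-2+n+|N|>0$.

A *star tree* has a root, whose markings are exactly $N$, and outer vertices. Each outer vertex $v$ is joined to the root by one edge and carries a nonempty set $J_v$ of the other markings. The genera sum to $g$. Put $a_v=\sum_{i\in J_v}a_i$, and let $\psi_v,\psi'_v$ be the cotangent classes on the root side and the outer side of the edge. Assign
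$$\prod_v\frac1{1-a_v\psi_v}\ \text{ to the root},\qquad-a_v\,\frac{\lambda_{g_v}\mathrm{DR}_{g_v}((a_i)_{i\in J_v},-a_v)}{1+a_v\psi'_v}\ \text{ to }v,$$
and push forward. Unstable vertices are contracted: an unstable outer vertex contributes $1$, and an unstable root contributes $1/a_v$.

Then the sum over all star trees is a polynomial in the $a_i$ of degree at most $2g-2+|N|$.

In [BSS] this is phrased as polynomiality in an auxiliary variable. The two forms agree because the codimension $k$ part is homogeneous of degree $k$ in the $a_i$. We also use that the product $\lambda_g\mathrm{DR}_g$ with the double ramification cycle is a homogeneous polynomial of degree $2g$ in its arguments [H].

**(R3) Translation** [LP, §2]. A relation among strata decorated by $\psi$ classes gives a universal equation for Gromov–Witten invariants. Legs become arbitrary vector fields, nodes become $\gamma^\alpha\otimes\gamma_\alpha$, and $\psi$ becomes the operator $T(W)=\tau_1(W)-\langle\!\langle W\gamma^\alpha\rangle\!\rangle_0\gamma_\alpha$. Moreover, by [L, Proposition 3.2],
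$$\sum_{j=0}^m(-1)^jT^j(\gamma^\alpha)\otimes T^{m-j}(\gamma_\alpha)=\sum_{j=0}^m(-1)^j\tau_j(\gamma^\alpha)\otimes\tau_{m-j}(\gamma_\alpha).$$

**(R4) Hodge classes** [M, FP]. Write $\mathrm{ch}_d=\mathrm{ch}_d(\mathbb E)$ for $d\ge1$. For odd $d$,
$$\delta^d(1)+\delta^d_{\rm irr}=\frac{2\,(d+1)!}{B_{d+1}}\,\mathrm{ch}_d.$$
We have $\mathrm{ch}_d=0$ if $d$ is even or $d\ge2g$. For $g\ge2$, the class $\mathrm{ch}_{2g-1}$ is a nonzero multiple of $\lambda_g\lambda_{g-1}\ne0$.

**(R5) Intersection numbers.** We have
$$\int_{\overline M_{g,n}}\psi_1^{3g-3+n}=\int_{\overline M_{g,n}}\kappa_{3g-3+n}=\frac1{24^gg!}.$$
By [LX, Corollary 3.2(ii)],
$$\sum_j(-1)^j\langle\tau_j\tau_{2g-j}\tau_g\rangle_g=\frac1{4^g(2g+1)!!}.\tag{1}$$
Let $V$ be a point, $t=0$, $m=2g-4+a+b\ge0$ and $r_1+\dots+r_{a+b}=g$. By [LX, Theorem 4.8(ii)] and the dilaton equation,
$$\sum_h\Psi_h(\tau_{r_1},\dots,\tau_{r_a}\,|\,\tau_{r_{a+1}},\dots,\tau_{r_{a+b}})=\pm\frac1{4^g\prod_i(2r_i+1)!!}.\tag{2}$$

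## 3. Proof of Theorem 1

For the converse we restrict to boundary strata, in the spirit of the treatment of divisors in [AC2].

### 3.1. Functoriality

**Lemma 6.** Let $\pi:\overline M_{g,n+1}\to\overline M_{g,n}$ forget a marking $*$. For a function $c$ upstairs, let $c_0,c_1$ be its restrictions to $s_*=0$ and $s_*=1$.

1. For $c$ independent of $s_*$, we have $\pi^*\delta^d(c)=\delta^d(c)$.
2. $\pi_*\delta^{d+1}(c)=\delta^d(c_0-c_1)$.
3. $\pi_*(\psi_*\delta^d(c))=\delta^d\big((2h-1+|S|)c_1+(2g-2h-1+n-|S|)c_0\big)$.

The pull-back of $\delta^d(c)$ under each of the following maps to $\overline M_{g,n}$ is $\delta^d(c')$.

4. *(Tail.)* Attach a fixed smooth elliptic curve at the marking $*$ of $\overline M_{g-1,n+1}$. Then $c'=c(h+s_*,s)$.
5. *(Merge.)* Attach a rational curve carrying $i,j$ at a marking $*$ of $\overline M_{g,n-1}$. Then $c'=c|_{s_i=s_j=s_*}$.
6. *(Loop.)* Glue two markings $*,*'$ of $\overline M_{g-1,n+2}$. Then $c'=c(h+s_*,s)$ if $s_*=s_{*'}$, and $c'=0$ otherwise.

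*Proof.* For parts 1–3, first take a stable pair $(h,S)$ downstairs. Parts 2 and 3 are then the string and dilaton equations on the factor containing $*$.

For part 1, let $[j,k]$ be the stratum in which the two components are joined by a rational bridge carrying $*$, with $\psi^j$ and $\psi'^k$ on the outer components. The comparison formula for $\psi$ classes gives
$$\delta^d_{h,S}+\delta^d_{h,S\cup*}-\pi^*\delta^d_{h,S}=\sum_{j=1}^{d-1}(-1)^j[j-1,d-1-j]+\sum_{j=0}^{d-2}(-1)^j[j,d-2-j]=0.$$

By symmetry, only the unstable pairs $(0,\emptyset)$ and $(0,\{i\})$ remain. Let $\sigma_i$ be the $i$-th section of $\pi$, so that $\delta^d_{0,\{i,*\}}=\sigma_{i*}\psi_i^{d-1}$. Parts 1–3 for these pairs follow from the standard formulas
$$\pi^*\kappa_d=\kappa_d-\psi_*^d,\qquad\pi^*\psi_i^d=\psi_i^d-\sigma_{i*}\psi_i^{d-1},\qquad\sigma_i^*\psi_*=0,\qquad\pi_*\psi_*^{k+1}=\kappa_k,$$
with $\kappa_0=2g-2+n$.

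In parts 4–6, $\kappa_d$ pulls back to $\kappa_d$. Each $\psi_l$ pulls back to $\psi_l$, except that $\psi_i,\psi_j$ pull back to zero in part 5.

Each separating node of the varying curve that remains separating contributes transversally, with the type recorded by $c'$. In part 6, a node remains separating exactly when $*$ and $*'$ lie on the same side of it.

In parts 4 and 5 there is one more separating node, the attaching node. Its excess class is $-\psi_*$, so it contributes $-\psi_*\Delta_{d-1}(0,\psi_*)=\delta^d_{0,\{*\}}$, together with the symmetric term. These have the stated coefficients. ∎

### 3.2. Part (a)

Let $I\subset[n]$ and $p\ge0$ satisfy $p+|I|\le d+2-2g$. Take a set $A$ of $p$ new markings, and four more markings $q_1,\dots,q_4$. On the space with markings $I\cup A\cup\{q_1,\dots,q_4\}$, (R1) says that
$$\delta^{d+4}\big(s_Is_As_{q_1}s_{q_2}(1-s_{q_3})(1-s_{q_4})\big)=0.$$
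Add the markings $[n]\setminus I$ by Lemma 6(1). Remove the $q_i$ by Lemma 6(2), and remove $A$ by Lemma 6(3). The result on $\overline M_{g,n}$ is
$$\delta^d\Big(s_I\prod_{i=0}^{p-1}(2h+|S|-1+i)\Big)=0.$$
Since $2h+|S|,s_1,\dots,s_n$ are linear coordinates, these functions span all functions of degree at most $d+2-2g$. ∎

### 3.3. Part (b)

Fix $d\ge2$. Put $Z_d=\mathbb Q\,\mathrm{ch}_d$ if $d\ne3$, and $Z_3=0$. The operations 3–6 of Lemma 6 preserve $Z_d$.

**Lemma 7.** Suppose that $d+3-2g=p+n$ with $0\le p\le g$, that $\deg c\le p+n$, and that $\delta^d(c)\in Z_d$. Then the coefficient $\mu$ of $h^ps_{[n]}$ in $c$ is zero.

*Proof.* Apply the loop map $g-p$ times to reach $\overline M_{p,r}$, where $r=n+2(g-p)$. This space has dimension $d$.

On it $Z_d=0$. Indeed, $\mathrm{ch}_d\ne0$ would require $3p-3+r\le2p-1$, so $(p,r)=(1,1)$ or $(2,0)$, and then $d=1$ or $3$.

By (R5), for all pairs $(h,S')$, stable or not,
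$$\int_{\overline M_{p,r}}\delta^d_{h,S'}=\frac{(-1)^{h+|S'|}}{24^p\,h!\,(p-h)!}.$$
Hence Lemma 6(6) gives
$$0=\sum_{l=0}^{g-p}\binom{g-p}l\sum_{h=0}^p\sum_{S\subset[n]}(-1)^{h+|S|}\binom ph c(h+l,S).$$
The inner double sum is a finite difference of order $p$ in $h$ and of order one in each $s_i$. It equals $(-1)^{p+n}p!\,\mu$ for every $l$. So $\mu=0$. ∎

The next proposition contains part (b).

**Proposition 8.** If $c$ is symmetric and $\delta^d(c)\in Z_d$, then $\deg c\le d+2-2g$.

*Proof.* Take a counterexample with $3g-3+n$ minimal, and let $k=\deg c\ge d+3-2g$. The involution $(h,S)\mapsto(g-h,S^c)$ multiplies the top-degree part of $c$ by $(-1)^k$, so $k\equiv d+1\pmod2$. Write this top part as
$$\sum_Ic_I\,h^{k-|I|}s_I,$$
with $c_I=0$ unless $0\le k-|I|\le g$.

The tail and merge operations preserve symmetry. Also, a function for $(g',n')$ of degree at least $d+3-2g'$ can exist only if $3g'-3+n'\ge d$. So the moduli space is stable whenever one of these operations produces such a function.

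*Step 1: tails.* Suppose that $g\ge1$ and $k\ge d+5-2g$. Under the tail map, a top monomial $h^ps_I$ produces $h^ps_I$ if $p<g$, and $g\,h^{g-1}s_Is_*$ if $p=g$. Distinct top monomials have distinct $I$, so these terms do not cancel. The degree is still $k\ge d+3-2(g-1)$, contradicting minimality.

By parity, we are therefore in one of two cases: $k=d+3-2g$, or $g=0$ and $k\ge d+5$.

*Step 2: merges.* By minimality, each $c|_{s_i=s_j}$ has degree at most $d+2-2g<k$. Its degree $k$ part vanishes, so
$$c_J=0,\qquad c_{J\cup i}+c_{J\cup j}=0\qquad\text{for all }J\subset[n]\setminus\{i,j\}.$$
Thus $c_I=0$ for $|I|\le n-2$. If $n\ge3$, the same holds for $|I|=n-1$, since any two of these coefficients sum to zero.

*Step 3: the case $k=d+3-2g$.* Lemma 7 gives $c_{[n]}=0$. Up to a nonzero scalar, the top part is therefore
$$h^k\ \text{ with }n=1,\qquad\text{or}\qquad h^{k-1}(s_1-s_2)\ \text{ with }n=2.$$
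In both cases $k\le g+n-1$. So $3g-4+n\ge d\ge2$, and $g\ge2$.

By part (a), we may replace $c$ by its top part. Lemma 6(3), applied to the last marking, turns it into
$$(2g-2)h^k\ \text{ on }\overline M_g,\qquad\text{or}\qquad h^{k-1}\big((2g-2)s_1-2h+1\big)\ \text{ on }\overline M_{g,1}.$$
Both contradict Lemma 7.

*Step 4: the case $g=0$, $k\ge d+5$.* Here $n\ge k\ge7$, so Step 2 gives $k=n$. Put $\epsilon_i=2s_i-1$, so that $\epsilon_i^2=1$, and write $\epsilon_I=\prod_{i\in I}\epsilon_i$. By symmetry, after scaling,
$$c=\epsilon_{[n]}+\sum_{\{i,j\}}b_{ij}\,\epsilon_{[n]\setminus\{i,j\}}+(\text{terms of degree}\le n-4).$$
Merging $i$ and $j$ gives a function of degree at most $d+2<n-2$. Its monomial omitting only the merged marking has coefficient $1+b_{ij}$. Its monomial omitting only another marking $l$ has coefficient $b_{il}+b_{jl}$. So every $b_{ij}$ equals $-1$, while $b_{il}+b_{jl}=0$. This is a contradiction. ∎

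### 3.4. Part (c)

By (R4), $\delta^d_{\rm irr}$ lies in the span of the $\delta^d_{h,S}$ if and only if $\mathrm{ch}_d$ does. Pulling back by tail maps to genus $(d+1)/2$ shows that $\mathrm{ch}_d\ne0$.

Suppose that $d\ge5$ and $\mathrm{ch}_d=\delta^d(c)$ with $c$ symmetric. Proposition 8 and part (a) give $\mathrm{ch}_d=0$, a contradiction.

Now let $d=3$. On $\overline M_2$ we have $H^6=\mathbb Q$ and
$$\int\delta^3_{\rm irr}=\int_{\overline M_{1,2}}(\psi_1^2-\psi_1\psi_2+\psi_2^2)=\frac1{24},\qquad\int\delta^3((h-1)^2)=2\int\kappa_3=\frac1{576}.$$
This gives the exceptional relation. It also gives $\mathrm{ch}_3=\beta\,\delta^3((h-1)^2)$ for some $\beta\ne0$. Both relations pull back to $\overline M_{2,n}$, by Lemma 6(1) and (R4).

Finally, suppose that $\mathrm{ch}_3=\delta^3(c)$ in genus $g\ge3$, with $c$ symmetric. Using tail maps, we may assume $g=3$. Apply one more tail map. By (b), the symmetric function
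$$c(h+s_*,s)-\beta(h-1)^2$$
has degree at most $1$, so by parity it is constant. Comparing $(h,s_*)=(1,0)$ with $(0,1)$ gives $\beta=0$, a contradiction. ∎

### 3.5. Proof of Corollary 2

For $k\ge1$, the dilaton equation reads
$$\langle\!\langle\mathcal DW_1\cdots W_k\rangle\!\rangle_g=(2g-2+k)\langle\!\langle W_1\cdots W_k\rangle\!\rangle_g.$$
It follows that
$$\Psi_h(W,\mathcal D\,|\,W')=(2h-1+a)\,\Psi_h(W|W').$$
For the term $\rho(W|W')$, this holds because the factor is $-1$ when $(h,a)=(0,0)$ and $0$ when $(h,a)=(0,1)$.

So (C) with $q$ extra copies of $\mathcal D$ is the asserted identity for the polynomial $\prod_{i<q}(2h-1+a+i)$. For $q\le p$, these polynomials span all polynomials of degree at most $p$.

If $m=2g-4+a+b+p$, the contributions with $q<p$ still vanish. The sum is then a nonzero multiple of $\sum_h\Psi_h(W,\mathcal D,\dots,\mathcal D\,|\,W')$, with $p$ copies of $\mathcal D$. Take $V$ a point and $t=0$, where $\mathcal D=\tau_1$. Let one of the $a+b$ fields be $\tau_{g-p}$ and the others $\tau_0$. The result is nonzero by (2). ∎

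## 4. Proof of Theorem 3

We show that a single gauge transformation reduces the degree at every vertex from about $3g$ to about $2g$, and that it cancels along edges.

### 4.1. The gluing product

We use a gluing product of the kind that appears in [BHS]. Consider series $\alpha=\sum_g\hbar^g\alpha_g$, where $\alpha_g$ is a class on $\overline M_{g,N\cup\{L,R\}}$ depending polynomially on $x$ and on auxiliary variables. If $N=\emptyset$, then $\alpha_0$ is a scalar. We also allow series having only one of the markings $L,R$.

- The product $\alpha\beta$ glues $R$ of $\alpha$ to $L$ of $\beta$. It is associative.
- The transpose $\alpha^{\mathsf t}$ exchanges $L$ and $R$. It reverses products.
- For $N\ne\emptyset$, the trace $\operatorname{Tr}\alpha$ glues $R$ to $L$. It satisfies $\operatorname{Tr}(\alpha\beta)=\operatorname{Tr}(\beta\alpha)$.

Say that $\alpha$ has *order* $\le r$ if $\deg_x\alpha_g\le2g+r$ for all $g$. These bounds add under products. A series $1+O(\hbar)$ with $N=\emptyset$ is invertible, and if it has order $\le0$ then so does its inverse.

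Define
$$E_N(x)=\sum_{g\ge0}\frac{\hbar^g}{1-x\psi_R}\qquad(|N|\ge2,\text{ no marking }L),$$
$$C_N(x,y)=\sum_{g\ge0}\frac{\hbar^g}{(1+x\psi_L)(1-y\psi_R)}\qquad(|N|\ge1),$$
and, with $N=\emptyset$,
$$\Phi(x)=1+x\sum_{g\ge1}\frac{\hbar^g}{1-x\psi_R},\qquad G(x)=1-x\sum_{g\ge1}\hbar^g\,\frac{\lambda_g\mathrm{DR}_g(-x,x)}{1+x\psi_L}.$$

**Lemma 9.**

1. $E_N(x)G(x)$ has order $\le|N|-2$.
2. $G(-x)^{\mathsf t}=G(x)^{-1}$.
3. $G(x+u)^{-1}C_N(x+u,x+v)\,G(x+v)$ has order $\le\max(0,|N|-2)$.

*Proof.* Part 1 is (R2) with $n=1$ and $|N|\ge2$.

For part 2, apply (R2) with $n=|N|=1$ and multiply by $x$. This shows that $U(x)=\Phi(x)G(x)$ has order $\le0$.

For $g,d\ge1$, the coefficient of $\hbar^gx^{d+1}$ in $\Phi(x)\Phi(-x)^{\mathsf t}$ is
$$(-1)^d\sum_{h=0}^g\delta^d_{h,\{L\}}=(-1)^d\,\delta^d\big(s_L(1-s_R)\big).$$
By Theorem 1(a), it vanishes for $d\ge2g$. So $\Phi(x)\Phi(-x)^{\mathsf t}$ has order $\le0$, and hence so does
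$$G(x)^{-1}\big(G(-x)^{\mathsf t}\big)^{-1}=U(x)^{-1}\,\Phi(x)\Phi(-x)^{\mathsf t}\,\big(U(-x)^{\mathsf t}\big)^{-1}.$$
On the other hand, for $g\ge1$ the coefficient of $\hbar^g$ in $G(x)$ is divisible by $x^{2g+1}$. The same is then true of the left side. Therefore the left side equals $1$.

For part 3, apply (R2) with $n=2$, taking $a_1=-(x+u)$ at $L$ and $a_2=x+v$ at $R$. The sum over all trees has order $\le|N|-2$. The trees with two outer vertices sum to
$$G(-x-u)^{\mathsf t}\,C_N(x+u,x+v)\,G(x+v).$$
Every other tree has a single outer vertex, of weight $a_1+a_2=v-u$. This weight does not involve $x$. So the contribution of such a tree depends on $x$ only through $\lambda_{g'}\mathrm{DR}_{g'}(a_1,a_2,u-v)$ for some $g'\le g$. These trees therefore contribute a series of order $\le0$. Subtract it and apply part 2. ∎

### 4.2. Vanishing

Give each edge a variable $x_e=x+u_e$. Since
$$\sum_mx^m\Delta_m(\psi,\psi')=\frac1{(1+x\psi)(1-x\psi')},$$
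the series
$$F_\Gamma=\sum_{\mathbf g,\mathbf m}\hbar^{\sum g_v}\prod_ex_e^{m_e}\,[\Gamma,\mathbf g,\mathbf m]$$
is given, for a path and for a cycle respectively, by
$$E_{N_0}(x_0)\,C_{N_1}(x_0,x_1)\cdots C_{N_k}(x_{k-1},x_k)\,E_{N_{k+1}}(-x_k)^{\mathsf t},$$
$$\operatorname{Tr}\big(C_{N_1}(x_k,x_1)\,C_{N_2}(x_1,x_2)\cdots C_{N_k}(x_{k-1},x_k)\big).$$
Here $N_i$ is the set of legs at the $i$-th vertex.

Insert $G(x_e)G(x_e)^{-1}$ at every edge. At the last vertex of a path, Lemma 9(2) gives
$$G(x_k)^{-1}E_N(-x_k)^{\mathsf t}=\big(E_N(-x_k)G(-x_k)\big)^{\mathsf t}.$$
By Lemma 9, the factor at each vertex $v$ now has order $\le\max(0,n_v-2)$. So $F_\Gamma$ has order $\le w(\Gamma)$.

Taking the coefficient of $\hbar^gx^{m-\sum q_e}\prod_eu_e^{q_e}$ proves the theorem for $Q=\prod_e\binom{m_e}{q_e}$.

To obtain weights in the genera, add a leg at $v$, multiply by its $\psi$ class, and forget it. This raises $w(\Gamma)$ by at most one. By the dilaton equation, it multiplies $[\Gamma,\mathbf g,\mathbf m]$ by $2g_v-2+\operatorname{val}(v)$, where the valence counts legs and half-edges. Doing this $p_v$ times at each $v$ proves the theorem for
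$$Q=\prod_v\prod_{i<p_v}\big(2g_v-2+\operatorname{val}(v)+i\big)\cdot\prod_e\binom{m_e}{q_e}.$$
Those with $\sum p_v+\sum q_e\le q$ span all polynomials of degree at most $q$. This proves the relation, and (R3) gives its Gromov–Witten form.

### 4.3. Sharpness

Take $V$ a point, $t=0$, and all $u_e=0$. At a vertex with two half-edges, insert $\tau_0$ on the first leg, and $\tau_1$ on the second leg if there is one. By the string and dilaton equations, this vertex contributes $1$ in genus zero and $0$ in higher genus.

For a path, do this at every inner vertex. Insert $\tau_g$ on one end leg and $\tau_0$ on the other end legs. The coefficient of $\hbar^gx^{2g+w(\Gamma)}$ is nonzero by (2).

For a cycle, do this at every vertex, but replace $\tau_0$ by $\tau_g$ at one of them. The coefficient of $\hbar^gx^{2g}$ is (1), multiplied by $2g+1$ if that vertex has two legs. ∎

## 5. The determinant

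### Proof of Theorem 4

Let $\mathcal O$ be the ring of power series in $\hbar,x,u,v$ in which the coefficient of each $\hbar^gu^iv^j$ is a polynomial in $x$ of degree at most $2g$. The coefficients are functions on the big phase space. This ring is closed under $(u,v)$-adic limits, under differentiation and integration in $u$, and under setting $v=u$.

The string equation gives
$$K(x,y)^\alpha{}_\beta=\sum_{g,i,j}\hbar^g(-x)^iy^j\langle\!\langle\tau_i(\gamma^\alpha)\,\mathcal S\,\tau_j(\gamma_\beta)\rangle\!\rangle_g.$$
So $K$ is the contribution of a vertex with one leg carrying $\mathcal S$. Put
$$M=K(x,x+u)\,K(x+u,x+v)\,K(x+v,x).$$
For $r\ge1$, apply Theorem 3, in the generating series form of §4.2, to the cycle with $3r$ vertices and one leg at each. It gives $\operatorname{tr}M^r\in\mathcal O$. Since $M\equiv1$ modulo $(u,v)$, it follows that $\operatorname{tr}\log M\in\mathcal O$.

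Write $f(x,y)=\operatorname{tr}\log K(x,y)$. Since $\operatorname{tr}\log$ is additive on products,
$$f(x,x+u)+f(x+u,x+v)+f(x+v,x)\in\mathcal O.$$
Differentiate in $u$ and then set $v=u$. Using $f(x,y)=(y-x)\operatorname{tr}\Omega(x,y)+O((y-x)^2)$, we get
$$\partial_uf(x,x+u)-\operatorname{tr}\Omega(x+u,x+u)\in\mathcal O.$$

The second term lies in $\mathcal O$ by (A). For $g\ge1$, (A) is itself the case of Theorem 3 with one loop and one leg carrying $\mathcal D$, divided by $2g$. For $g=0$, it is proved in [L].

So $\partial_uf(x,x+u)\in\mathcal O$. Since $f(x,x)=0$, integration in $u$ gives $f(x,x+u)\in\mathcal O$. ∎

### Proof of Corollary 5

We may assume $n\ge2$. Twist the theory of a point by $\exp(\sum_kz_k\,\mathrm{ch}_{2k-1})$, with formal parameters $z_k$. This class is multiplicative under gluing, compatible with forgetting markings, and equal to $1$ in genus zero. So (R3), the string and dilaton equations, and the genus zero case of (A) hold for the twisted potential. The proof of Theorem 4 therefore applies to it.

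Now $K$ is a scalar, so
$$K(x,x+u)=\exp f(x,x+u)\in\mathcal O.$$
Take coefficients in the $z_k$ and in the descendant variables. We find that for every polynomial $\theta$ in the $\lambda$ classes, the integral
$$F(x_1,\dots,x_n)=\int_{\overline M_{g,n}}\frac\theta{\prod_i(1-x_i\psi_i)}$$
satisfies
$$\deg_xF(-x,x+u,x_3,\dots,x_n)\le2g.\tag{3}$$
A monomial in the $\kappa$ classes can be replaced by a linear combination of descendant insertions at extra markings, with coefficients independent of the $x_i$ [AC1]. So (3) also holds when $\theta$ involves $\kappa$ classes.

Let $r$ be the degree of $F\neq0$ in $e_2,\dots,e_n$, and let $F_r(e_1;e_2,\dots,e_n)$ be its part of that degree. Put $z=x_1x_2=-x(x+u)$, and let $e'_k$ be the elementary symmetric polynomials in $x_3,\dots,x_n$. Then
$$e_k=e'_k+u\,e'_{k-1}+z\,e'_{k-2}.$$
So $F$ has degree at most $r$ in $z$, and the coefficient of $z^r$ is
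$$F_r(u+e'_1;\,1,e'_1,\dots,e'_{n-2}).$$
This is nonzero, because $F_r$ is homogeneous in its last $n-1$ arguments and $u,e'_1,\dots,e'_{n-2}$ are algebraically independent. Hence the degree in (3) is exactly $2r$, and $r\le g$. ∎
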